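\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\jar}{Jarn\'\i k}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Jarn\'\i k's Problem in Mean Square]{Jarn\'\i k's Problem in Mean Square,
and Distinct Distances in Strictly Convex Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A century ago, \jar\ \cite{jarnik} proved that a strictly convex curve inside a
square of side $T\ge1$ passes through $O(T^{2/3})$ lattice points, and he built
polygons showing that the exponent cannot be lowered. His polygon $P_Q$ has one
edge for each primitive vector in $[-Q,Q]^2$, so it has on the order of $Q^2$
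vertices and diameter of order $Q^3$. Martin \cite{martin} found the curve to
which these polygons converge after scaling. Each $P_Q$ is designed to be rich
in lattice points at one particular scale. In this paper we ask how rich a
convex curve can be at all scales at once, and we find the sharp answer in mean
square. As a consequence we settle, up to a logarithmic factor, the lattice case
of Erd\H os's distinct distances problem for every strictly convex norm.

Call a set $\Gamma\subset\R^2$ {\it strictly convex\/} if none of its points
lies in the convex hull of the others. The vertex set of $P_Q$ is an example, as
is any subset of a closed convex curve containing no line segment. For a real
number $t>0$, put
\begin{equation*}
r_\Gamma(t) = \#(t\Gamma\cap\Z^2).
\end{equation*}
Suppose that $\Gamma$ lies in $[-1,1]^2$ and avoids the origin. A lattice point
then lies on at most two dilates of $\Gamma$, so the sum of $r_\Gamma(t)$ over
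all real $t\le T$ is $O(T^2)$. Together with \jar's bound, this gives
$O(T^{8/3})$ for the sum of the squares. Our main result, proved in
Sections~2--4, brings the exponent down to~2. Implied constants throughout are
absolute unless a subscript indicates otherwise.

\begin{theorem}
Let $\Gamma$ be a strictly convex subset of $[-1,1]^2$ not containing the
origin. For every $T\ge2$,
\begin{equation*}
\sum_{0<t\le T} r_\Gamma(t)^2 \ll T^2\log T,
\end{equation*}
where the sum runs over all real numbers $t$ in this range.
\label{main.thm}
\end{theorem}

The bound is best possible: for the unit circle, a formula of Ramanujan
\cite{ramanujan} shows that the sum is asymptotic to $8T^2\log T$. Thus, in mean
square, no convex curve is richer than the circle by more than a constant
factor, although individual dilates can be far richer.

Much of the work since \jar's has concerned individual dilates. Petrov
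\cite{petrov} showed that a fixed curve cannot attain \jar's order of magnitude
along the integers, and for smoother curves the exponent $2/3$ has been lowered
by Swinnerton-Dyer \cite{SD}, by Bombieri and Pila \cite{BP}, and recently by
Chen, Xi, and Yang \cite{CXY}. Because of the parabola, however, the exponent in
such results cannot fall below $1/2$, so they cannot yield
Theorem~\ref{main.thm}.

Erd\H os \cite{erdos} observed that a square grid of $n$ points determines only
$O(n/\sqrt{\log n})$ distinct Euclidean distances, and Guth and Katz \cite{GK}
proved that any $n$ points in the plane determine $\gg n/\log n$ of them. The
same question can be posed for any norm. If the unit circle contains a segment,
then suitable lattices determine only $O(\sqrt n)$ distances, so we assume that
the unit circle is strictly convex. Such norms can behave quite differently from
the Euclidean one: Valtr \cite{valtr} found one in which a grid of $n$ points
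repeats a single distance $\gg n^{4/3}$ times. We show in Section~5 that
lattices nevertheless obey the Guth--Katz bound in all of them, even when
distances are measured from a single point.

\begin{theorem}
Let $\|\cdot\|$ be a strictly convex norm on $\R^2$. Let $P$ be the set of all
points of a lattice that lie in some bounded convex set, and suppose that
$n=\#P\ge2$. Then for every $a\in P$,
\begin{equation*}
\#\{ \|b-a\|\colon b\in P \} \gg \frac n{\log n}.
\end{equation*}
Moreover, the equation $\|a-b\|=\|c-d\|$ has $O(n^3\log n)$ solutions with
$a,b,c,d\in P$.
\label{distance.thm}
\end{theorem}

\noindent The constants depend on neither the norm, the lattice, nor the convex
set. A suitable plane section gives the corresponding statement in every
dimension, where the Euclidean norm shows that the exponent $2/d$ is optimal.

\begin{theorem}
Let $d\ge2$, and let $B\subset\R^d$ be a convex body, symmetric about the origin,
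that contains $n\ge2$ points of $\Z^d$. Every strictly convex norm on $\R^d$
takes $\gg_d n^{2/d}/\log n$ distinct values on $B\cap\Z^d$.
\label{higher.thm}
\end{theorem}

Earlier results of this kind either lose a power of $n$ or require more of the
norm. For general norms, Garibaldi \cite{garibaldi} adapted the classical
incidence arguments, and Iosevich and \L aba \cite{IL} proved that a
well-distributed set can have $O(T^{3/2-\ep})$ distances up to $T$ only if the
unit ball is a polygon, possibly with infinitely many sides. See MacArthur and
Sheffer \cite{MS} for recent work on more restricted classes of norms. Iosevich,
Sawyer, and Seeger \cite{ISS} pointed out that Erd\H os's conjecture predicts
$T^{2-\ep}$ distances up to $T$ for the lattice, and they confirmed this for
smooth, curved norms in dimensions $d\ge3$. Iosevich and Rudnev \cite{IR}
obtained sharp second moment bounds in the same setting.

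The closest predecessors of Theorem~\ref{main.thm} concern rational points on
surfaces, since $\|x\|=\|y\|$ defines a surface in projective three-space. For a
fixed, sufficiently smooth norm with nonvanishing curvature, a bound
$O(T^{2+\ep})$ can be deduced from a theorem of Huang \cite{huang}. For
irreducible algebraic surfaces other than planes, the same exponent is due to
Heath-Brown \cite{HB}. Huang's theorem also counts points near the surface, and
no such estimate is possible in our generality. Indeed, a strictly convex norm
can be as close as we please to the maximum norm, for which there are $\gg T^3$
pairs of equal length. Our proof must therefore use the fact that the
coincidences are exact.

Like the arguments of \jar, Bombieri--Pila, and Heath-Brown, ours rests on the
principle that a small integer determinant is zero. We regard a pair of lattice
points on a common dilate as a point of $\Gamma\times\Gamma\subset\R^4$, and we
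join each such point to its nearest neighbor by a projective line. The closer the
neighbors are, the larger the region in which a determinant forces any two of
these lines to meet. Lines that meet pairwise are coplanar or concurrent, and in
each case strict convexity confines the points to a few nearly monotone curves.
Every dyadic range of nearest-neighbor distances turns out to contribute
$O(T^2)$ pairs.

Since integrality enters only through a lower bound for nonzero determinants,
the method also applies to some sets that are not lattices. We prove the
following theorem in Section~6.

\begin{theorem}
Let $K\subset\R$ be a number field and let $N\ge1$. Let $P\subset\R^2$ consist of
the points whose two coordinates are algebraic integers of $K$ with all
conjugates at most $N$ in absolute value, and put $n=\#P$. In every strictly
convex norm, $P$ determines $\gg_K n/\log n$ distinct distances.
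\label{field.thm}
\end{theorem}

\section{Convex Arcs}

Only finitely many points of $\Gamma$ matter in Theorem~\ref{main.thm}, so we
work with finite sets. By an {\it arc\/} we mean a sequence of nonzero points
$p_i=(u_i,v_i)$ of $[-1,1]^2$, for $1\le i\le m$, with the following properties:
no two of the points are proportional, $u_1<\dots<u_m$, and the slopes
$\sigma_i$ of the segments $p_ip_{i+1}$ satisfy
\begin{equation*}
-1\le\sigma_1<\dots<\sigma_{m-1}\le1.
\end{equation*}
We set $\sigma_m=1$ and give the point $p_i$ the coordinate
\begin{equation*}
w(p_i) = w_i = u_i+\sigma_i \in [-2,2],
\end{equation*}
which increases strictly along the arc. This is Minty's parametrization
\cite{minty} of a monotone relation. It provides the estimate that bounded
curvature would give for a smooth curve.

\begin{lemma}
For any indices $i,j,k$ we have
\begin{align}
|v_i-v_j| \le |u_i-u_j| &\le |w_i-w_j|, \label{first.order} \\
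|(v_i-v_j)-\sigma_k(u_i-u_j)| &\le |w_i-w_j| \max\{ |w_i-w_k|,\, |w_j-w_k| \}.
\label{second.order}
\end{align}
\label{coordinate.lem}
\end{lemma}

\begin{proof}
Both $u_i$ and $\sigma_i$ are nondecreasing in $i$, so the difference of either
at two indices is bounded by the corresponding difference of $w_i$. For $i<j$,
the slope of the chord $p_ip_j$ lies in $[\sigma_i,\sigma_j]\subset[-1,1]$. It
therefore differs from $\sigma_k$ by at most $\max\{|\sigma_i-\sigma_k|,
|\sigma_j-\sigma_k|\}$, and both statements follow.
\end{proof}

Strict convexity enters through the next lemma. A {\it block\/} of an arc is a
set of consecutive points. Two distinct points $p,p^*$ of an arc form a basis of
$\R^2$, so for any vector $o$ we may define
\begin{equation*}
s_o(p,p^*) = a+b, \quad\text{where } o=ap+bp^*.
\end{equation*}

\begin{lemma}
Let $S$ be an arc.
\begin{enumerate}\renewcommand{\labelenumi}{{\it\alph{enumi}.}}
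\item If $\lambda$ is a nonzero linear form, then $S$ can be cut into at most two
blocks on each of which $\lambda$ is strictly monotone.
\item If $o$ is a nonzero vector, then $S$ can be cut into at most eight blocks
with the following properties. A point proportional to $o$ forms a block by
itself. For each block there is a sign $\eta$ such that
\begin{equation*}
\eta\big( s_o(q,q^*)-s_o(p,p^*) \big) > 0
\end{equation*}
whenever $p\ne p^*$ and $q\ne q^*$ lie in the block and both of $p,p^*$ precede
both of $q,q^*$.
\end{enumerate}
\label{blocks.lem}
\end{lemma}

\begin{proof}
If $\lambda(u,v)=\alpha u+\beta v$, then $\lambda(p_{i+1})-\lambda(p_i)$ has the
sign of $\alpha+\beta\sigma_i$. This quantity is either a nonzero constant or a
strictly monotone function of $i$, so one cut suffices for part~(a).

For part (b), choose linear forms $\lambda\ne0$ and $\mu$ with $\lambda(o)=0$ and
$\mu(o)=1$. By part~(a), at most five cuts produce blocks on each of which
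$\lambda$ is positive throughout, negative throughout, or zero, and a block of
the last kind is a single point. Next, we have
\begin{equation*}
\det(p_i,p_{i+1}) = (u_{i+1}-u_i)c_i, \quad\text{where }
c_i = \sigma_iu_i-v_i = \sigma_iu_{i+1}-v_{i+1}.
\end{equation*}
The numbers $c_1,\dots,c_{m-1}$ are nonzero, and $c_{i+1}-c_i =
(\sigma_{i+1}-\sigma_i)u_{i+1}$. Hence they first decrease and then increase, and
they change sign at most twice. Two further cuts therefore ensure that
$\det(p_i,p_{i+1})$ has constant sign within each block.

Consider a block with more than one point, and map it to the plane by
\begin{equation*}
p\mapsto \big( X(p),Y(p) \big) = \Big( \frac{\mu(p)}{\lambda(p)},
\frac1{\lambda(p)} \Big).
\end{equation*}
The difference $X(p_{i+1})-X(p_i)$ is a fixed nonzero multiple of
$\det(p_i,p_{i+1})/(\lambda(p_i)\lambda(p_{i+1}))$, so $X$ is strictly monotone
on the block. The map multiplies the signed area of the triangle $p_ip_jp_k$ by a
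fixed nonzero multiple of $1/(\lambda(p_i)\lambda(p_j)\lambda(p_k))$. The
triangles with $i<j<k$ all have positive area, so their images are nondegenerate
and have a common orientation. Thus $Y$ is a strictly convex or strictly concave
function of $X$ on the block. In particular, the slope of a chord of the image
changes strictly, and always in the same direction, when the chord is replaced by
one lying entirely later in the block.

It remains to identify these slopes. Let $o=ap+bp^*$. Since $\lambda(o)=0$, we
may put $\kappa=a\lambda(p)=-b\lambda(p^*)$, and then
\begin{equation*}
1 = \mu(o) = \kappa\big( X(p)-X(p^*) \big) \quad\text{and}\quad
a+b = \kappa\big( Y(p)-Y(p^*) \big).
\end{equation*}
Hence $s_o(p,p^*)$ is the slope of the chord joining the images of $p$ and $p^*$.
\end{proof}

\section{Lines Through Neighboring Pairs}

Let $S$ and $S'$ be arcs. We view a pair $z=(p,q)\in S\times S'$ in two ways. For
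linear algebra, it is a vector in $\R^4$. For measuring distances, it is the
point $(w(p),w(q))$ of the square $[-2,2]^2$, with the maximum metric. The words
``distance'', ``separated'', and ``square'' in this section refer to the second
picture.

Given $\delta>0$, call a planar set {\it $\delta$-monotone\/} if there is a sign
$\eta$ such that no two of its points have a difference $(h,k)$ with $h>4\delta$
and $\eta k<-4\delta$. For example, any subset of the graph of a monotone
function is $\delta$-monotone, and so is any subset of a horizontal or vertical
strip of width $4\delta$.

\begin{lemma}
If $\rho\ge\delta$, then a $\delta$-separated, $\delta$-monotone subset of a
square of side $\rho$ has $O(\rho/\delta)$ points.
\label{monotone.lem}
\end{lemma}

\begin{proof}
By reflection we may take $\eta=1$. If two points have a difference $(h,k)$ with
$|h+k|\le\delta$, then $|h|\le5\delta$ and so $|k|\le6\delta$. Thus only $O(1)$
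points can have the sum of their coordinates in a given interval of length
$\delta$, and $O(\rho/\delta)$ such intervals account for the whole square.
\end{proof}

Distinct elements $z,z^*$ of $S\times S'$ are linearly independent in $\R^4$,
because no two points of an arc are proportional. They therefore determine a line
in projective three-space. Two such lines meet exactly when the determinant of
the four vectors vanishes.

\begin{lemma}
Let $\rho\ge\delta$, and let $W\subset S\times S'$ be a $\delta$-separated set
lying in a square of side $\rho$. Suppose that each $z\in W$ has a partner
$z^*\in S\times S'$, different from $z$ and at distance less than $2\delta$ from
it, and that
\begin{equation*}
\det(z_1,z_1^*,z_2,z_2^*)=0 \quad\text{for all } z_1,z_2\in W.
\end{equation*}
Then $\#W\ll\rho/\delta$.
\label{lines.lem}
\end{lemma}

\begin{proof}
By Lemma~\ref{monotone.lem}, it suffices to write $W$ as a union of $O(1)$ sets
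that are $\delta$-monotone. We use the classical fact that pairwise meeting lines
in projective three-space all lie in one plane or all pass through one point. (Two
distinct lines of the family meet at a point $O$ and span a plane $H$. Every line
of the family that misses $O$ lies in $H$. If there is such a line, then every
line of the family through $O$ meets it and hence also lies in~$H$.)

Suppose first that the lines $zz^*$ are coplanar. Then there are linear forms
$\lambda,\lambda'$, not both zero, with $\lambda(p)=\lambda'(q)$ for all
$(p,q)\in W$. If one of the forms is zero, then only one value of $p$ or only one
value of $q$ can occur, and $W$ is $\delta$-monotone. Otherwise we apply
Lemma~\ref{blocks.lem}(a) to both arcs. On each of the at most four products of
blocks, the equation $\lambda(p)=\lambda'(q)$ defines a monotone relation, as
required.

Suppose now that the lines are concurrent. Then there is a nonzero vector
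$(o,o')\in\R^4$ such that for each $z=(p,q)\in W$, with partner $z^*=(p^*,q^*)$,
there are real numbers $a,b$ satisfying
\begin{equation}
o=ap+bp^* \quad\text{and}\quad o'=aq+bq^*.
\label{concurrent}
\end{equation}
Once an arc has been cut into $O(1)$ blocks, call one of its points {\it
marginal\/} if its $w$-coordinate is within $2\delta$ of that of an endpoint of a
block. The pairs $(p,q)$ with $p$ or $q$ marginal lie in $O(1)$ strips of width
$4\delta$, so we may discard them. Notice that if $p$ and $p^*$ lie in different
blocks, then $p$ is marginal, and likewise for $q$.

If $o=0$, then (\ref{concurrent}) forces $p=p^*$ and $a=-b$, so that $q^*-q$ is a
nonzero multiple of $o'$. Cut $S'$ as in Lemma~\ref{blocks.lem}(a), using a
nonzero linear form that vanishes at $o'$. This form has the same value at $q$
and $q^*$, so they lie in different blocks and every $q$ is marginal. The case
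$o'=0$ is symmetric.

If neither $o$ nor $o'$ is zero, cut $S$ and $S'$ as in
Lemma~\ref{blocks.lem}(b), using $o$ and $o'$ respectively. When $p=p^*$,
equation (\ref{concurrent}) shows that $p$ is proportional to $o$, so $p$ forms a
block by itself and is marginal. For each pair that has not been discarded,
therefore, $p$ and $p^*$ are distinct points of one block, and the same holds for
$q$ and $q^*$. Equation (\ref{concurrent}) now gives
\begin{equation}
s_o(p,p^*) = a+b = s_{o'}(q,q^*).
\label{same.slope}
\end{equation}
Fix a block of $S$ and a block of $S'$, with signs $\eta$ and $\eta'$. Let
$z_1,z_2$ be remaining pairs in their product, let $s_1,s_2$ be the corresponding
values of (\ref{same.slope}), and suppose that the planar difference $(h,k)$ from
$z_1$ to $z_2$ has $h>4\delta$ and $|k|>4\delta$. Partners are less than
$2\delta$ apart, so on $S$ the two points coming from $z_1,z_1^*$ precede the two
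coming from $z_2,z_2^*$. Thus $s_2-s_1$ has the sign $\eta$. The same reasoning
on $S'$ shows that $s_2-s_1$ has the sign of $\eta'k$. Hence $\eta\eta'k>0$, and
the remaining pairs in this product of blocks form a $\delta$-monotone set.
\end{proof}

We can now prove the estimate from which all of our theorems follow. A {\it
symmetric body\/} will mean a convex body that is symmetric about the origin.

\begin{proposition}
Let $A\ge2$, and let $B\subset\R^2$ be a symmetric body of area at most $A$. Let
$S$ and $S'$ be finite strictly convex subsets of $B\setminus\{0\}$, and let
$Z\subset S\times S'\subset\R^4$. Suppose that
\begin{enumerate}\renewcommand{\labelenumi}{{\it\alph{enumi}.}}
\item $|\det(p,p^*)|\ge1$ for any two distinct points $p,p^*$ of $S$, and
likewise for $S'$;
\item the determinant of any four elements of $Z$ is either zero or at least $1$
in absolute value.
\end{enumerate}
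Then $\#Z\ll A\log A$.
\label{key.prop}
\end{proposition}

\begin{proof}
Choose $b_1,b_2\in B$ maximizing $\Delta=|\det(b_1,b_2)|$. Then $2\Delta\le A$,
and the linear map taking $b_1,b_2$ to the standard basis takes $B$ into
$[-1,1]^2$. After applying this map we may assume that $S,S'\subset[-1,1]^2$,
with the lower bounds in (a) and (b) replaced by $A^{-1}$ and $A^{-2}$,
respectively.

Next we reduce to arcs. If $\#S\ge3$, traverse the polygon with vertex set $S$
counterclockwise, and sort its vertices into four classes according to which
interval $[(2j-1)\pi/4,(2j+1)\pi/4)$ contains the direction of the outgoing edge.
Each nonempty class becomes an arc after rotation by a multiple of $\pi/2$. If
$\#S\le2$, split it into single points. Do the same for $S'$. Rotating the two
factors of $\R^2\times\R^2$ separately changes no determinant, so at the cost of
a factor of 16 we may assume that $S$ and $S'$ are arcs. We may also assume that
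$\#Z\ge2$.

For distinct points $p,p^*$ of either arc, inequality (\ref{first.order}) gives
\begin{equation*}
A^{-1} \le |\det(p,p^*-p)| \le 2|w(p^*)-w(p)|.
\end{equation*}
Thus distinct elements of $Z$ are at distance at least $1/(2A)$. For each $z\in
Z$, let $z^*$ be a nearest other element of $Z$. For $\delta=2^j/(2A)$ with
$j=0,1,2,\dots$, let $Z_\delta$ be the set of $z$ whose distance to $z^*$ lies in
$[\delta,2\delta)$. These sets partition $Z$, and $Z_\delta$ is
$\delta$-separated. The union of the $Z_\delta$ with $\delta>(40A)^{-1/2}$ is
$(40A)^{-1/2}$-separated, so it has $O(A)$ elements. There are $O(\log A)$ other
values of $\delta$, and it remains to show that $\#Z_\delta\ll A$ for each of
them.

Fix such a $\delta$ and put
\begin{equation*}
\rho = \frac1{20A\delta}, \quad\text{so that}\quad 2\delta\le\rho\le\frac1{10}.
\end{equation*}
Let $z_1,z_2\in Z_\delta$ lie in a common square of side $\rho$. In each factor
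of $\R^2\times\R^2$ apply the shear $(u,v)\mapsto(u,v-\sigma u)$, where $\sigma$
is the slope $\sigma_k$ attached to the corresponding component of $z_1$. These
shears preserve determinants. By Lemma~\ref{coordinate.lem}, the entries of the
following four vectors are then bounded in absolute value as shown:
\begin{equation*}
\begin{array}{c|cccc}
z_1 & 1 & 2 & 1 & 2 \\
z_2-z_1 & \rho & \rho^2 & \rho & \rho^2 \\
z_1^*-z_1 & 2\delta & 4\delta\rho & 2\delta & 4\delta\rho \\
z_2^*-z_2 & 2\delta & 4\delta\rho & 2\delta & 4\delta\rho
\end{array}
\end{equation*}
In each of the 24 terms of the determinant, at least one of the last three rows
contributes an entry from the second or fourth column. Each term is therefore at
most $2\cdot\rho\cdot(2\delta)^2\cdot2\rho$ in absolute value, and so
\begin{equation*}
|\det(z_1,z_1^*,z_2,z_2^*)| \le 384\,\delta^2\rho^2 < A^{-2}.
\end{equation*}
By hypothesis, this determinant must vanish. Lemma~\ref{lines.lem} now shows that
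each square of side $\rho$ contains $O(\rho/\delta)$ elements of $Z_\delta$.
Since $O(\rho^{-2})$ such squares cover $[-2,2]^2$, we conclude that
\begin{equation*}
\#Z_\delta \ll \frac1{\rho\delta} = 20A. \qedhere
\end{equation*}
\end{proof}

The logarithm reflects lines that are really there. When $\Gamma$ is the unit
circle and $\gamma$ is a rotation with rational entries, the pairs $(p,\gamma p)$
all lie on one projective line. For instance, the pairs coming from
$(5,0;3,4)$ and $(0,5;-4,3)$ span such a line. There are on the order of $q$
rational rotations with denominator of order $q$, and for $q$ small compared with
$T$, each accounts for about $T^2/q$ pairs of lattice points of equal length at
most $T$. Every dyadic range of $q$ thus contributes the same amount.

\section{Dilates of a Convex Curve}

We first establish an affine-invariant form of Theorem~\ref{main.thm}.

\begin{lemma}
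Let $\Gamma$ be a strictly convex subset of a symmetric body $B$ of area $A$. The
number of triples $(t,p,q)$ such that $0<t\le1$, the points $p,q\in\Gamma$ are
linearly independent, and $tp,tq\in\Z^2$, is $O(A\log(A+2))$.
\label{triples.lem}
\end{lemma}

\begin{proof}
A line through the origin contains at most two points of $\Gamma$, and $B$
contains finitely many lattice points, so there are finitely many triples. For
each pair $(p,q)$ that occurs, let $\tau(p,q)$ be the least $t>0$ with
$t(p,q)\in\Z^4$. The other such values of $t$ are its positive integer multiples.
The number of triples is therefore $\sum_{m\ge1}\#Z_m$, where
\begin{equation*}
Z_m = \big\{ \tfrac1m(p,q)\colon m\,\tau(p,q)\le1 \big\}.
\end{equation*}
Each element of $Z_m$ is a vector in $\Z^4$ multiplied by a real number that is
at least~1. Hence every nonzero determinant formed from four elements of $Z_m$,
or from two of their planar components, is at least 1 in absolute value.

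Suppose that $Z_m$ is nonempty. Then $\frac1mB$ contains two vectors with
determinant at least~1, so its area $A/m^2$ is at least~2. The components of the
elements of $Z_m$ form a finite subset of $\frac1m\Gamma$, which we split into two
sets, neither containing two proportional points. Applying
Proposition~\ref{key.prop} to the four products of these sets gives $\#Z_m\ll
m^{-2}A\log A$. Summing over $m$ completes the proof.
\end{proof}

We now deduce Theorem~\ref{main.thm}. The sum in question counts the triples
$(t,p,q)$ with $0<t\le T$ and $p,q\in\Gamma$ for which $tp,tq\in\Z^2$. By
Lemma~\ref{triples.lem}, applied to $T\Gamma\subset[-T,T]^2$, there are
$O(T^2\log T)$ of them with $p$ and $q$ independent. If $p$ and $q$ are
dependent, then there are $O(T^2)$ choices for the nonzero lattice point $tp$.
This point leaves at most two choices for each of $p$ and $q$, after which $t$ is
determined. Theorem~\ref{main.thm} follows.\qed

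\section{Distances in Strictly Convex Norms}

The unit ball of a norm may be very eccentric compared with the set on which we
evaluate it. The next lemma lets us obtain constants that do not depend on this
eccentricity.

\begin{lemma}
Let $B\subset\R^2$ be a symmetric body, let $\|\cdot\|$ be a norm, and let $R$ be
its maximum on $B$. For $j\ge0$ put
\begin{equation*}
B_j = \{ p\in2B\colon \|p\|\le2^{-j}R \} \quad\text{and}\quad
\Gamma_j = \{ p\in2B\colon \|p\|=2^{-j}R \}.
\end{equation*}
Then $\area(B_j)\le2^{2-j}\area(B)$. Every nonzero $x\in B$ can be written as
$x=tp$ with $\frac12<t\le1$ and $p\in\Gamma_j$, where $t$ and $j$ depend only
on~$\|x\|$.
\label{shells.lem}
\end{lemma}

\begin{proof}
Choose $b\in B$ with $\|b\|=R$, and let $h$ be the maximum of $|\det(b,x)|$ for
$x\in B$. Then $\area(B)\ge2h$. On $B_j$, the function $\det(b,x)$ takes values
in $[-2h,2h]$. Each of its level lines meets $B_j$ in a segment at most $2^{1-j}$
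times as long as $b$, by the triangle inequality. Therefore
$\area(B_j)\le4h\cdot2^{1-j}$, which proves the first claim. For the second,
write $\|x\|=2^{-j}Rt$ with $\frac12<t\le1$ and take $p=x/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance.thm}]
A linear change of variables preserves the class of strictly convex norms, so we
may take the lattice to be $\Z^2$. Let $E$ be the number of linearly independent
pairs $x,y\in P-P$ with $\|x\|=\|y\|$. We claim that $E\ll n\log n$.

If $P$ is collinear then $E=0$. Otherwise its convex hull $C$ has area less than
$n$ by Pick's theorem. The symmetric body $B=C-C$ contains $P-P$, and the
difference body inequality \cite{RS} gives $\area(B)\le6\area(C)<6n$. The sets
$\Gamma_j$ of Lemma~\ref{shells.lem} are strictly convex, so
Lemma~\ref{triples.lem} yields
\begin{equation*}
E \ll \sum_{j\ge0} \area(B_j)\log(\area(B_j)+2) \ll \sum_{j\ge0} 2^{-j}n\log n
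\ll n\log n.
\end{equation*}

Dependent vectors of equal norm satisfy $y=\pm x$. Hence, for fixed $a\in P$, at
most $E+2n$ pairs $b,c\in P$ have $\|b-a\|=\|c-a\|$. By the Cauchy--Schwarz
inequality, the number of distinct values of $\|b-a\|$ is at least
$n^2/(E+2n)\gg n/\log n$. Finally, each vector has at most $n$ representations as
a difference of two points of $P$, so the equation $\|a-b\|=\|c-d\|$ has at most
$n^2E+2n^3$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher.thm}]
We work in the subspace spanned by $B\cap\Z^d$, of dimension $e\le d$. If $e=1$,
the norm takes $(n+1)/2$ values. Otherwise let $\lambda_1\le\dots\le\lambda_e\le1$
be the successive minima of $B$ in this subspace. Betke, Henk, and Wills
\cite{BHW} proved that $n\le\prod_{i\le e}(2i/\lambda_i+1)$, and so
\begin{equation*}
n \ll_d (\lambda_1\cdots\lambda_e)^{-1} \le (\lambda_1\lambda_2)^{-e/2}
\le (\lambda_1\lambda_2)^{-d/2}.
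\end{equation*}
Take independent lattice vectors $x_1\in\lambda_1B$ and $x_2\in\lambda_2B$. The
body $B$ contains $k_1x_1+k_2x_2$ whenever $|k_i|\le1/(2\lambda_i)$. Its section
by the plane spanned by $x_1$ and $x_2$ therefore contains at least
$1/(4\lambda_1\lambda_2)\gg_d n^{2/d}$ lattice points, and of course at most $n$.
Theorem~\ref{distance.thm}, applied in this plane with $a=0$, finishes the proof.
\end{proof}

Strictly convex norms without any smoothness arise naturally in geometry. Given a
Riemannian metric on the torus $\R^2/\Z^2$, let $\ell(x)$ be the length of a
shortest closed geodesic in the nonzero homotopy class $x\in\Z^2$. It is known
that $\ell$ is the restriction of a strictly convex norm, the stable norm, whose
unit circle may have a corner in every rational direction \cite{bangert}.
Makover, Parlier, and Sutton \cite{MPS} used convex lattice polygons to bound the
multiplicity of a single length. Applying Theorem~\ref{distance.thm} to a ball of
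the stable norm, we obtain the following statement about all the lengths
together.

\begin{corollary}
For any Riemannian metric on the two-dimensional torus, if exactly $n\ge2$
nonzero classes $x$ have $\ell(x)\le L$, then $\ell$ takes $\gg n/\log n$
distinct values on them. The implied constant does not depend on the metric.
\end{corollary}

\section{Points with Algebraic Coordinates}

We prove Theorem~\ref{field.thm} by returning to Proposition~\ref{key.prop}. Let
$f$ be the degree of $K$. The integers of $K$ form a lattice under the Minkowski
embedding, so $n\gg_K N^{2f}$. The set $P$ contains $\{0,1\}^2$ and so is not
collinear. Ungar \cite{ungar} proved that $n$ noncollinear points determine at
least $n-1$ directions, and we may therefore choose $n-1$ nonzero vectors in
$P-P$ of which no two are proportional.

The coordinates of these vectors are algebraic integers whose conjugates are at
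most $2N$ in absolute value. A $2\times2$ determinant with such entries has
conjugates at most $8N^2$, and a $4\times4$ determinant has conjugates at most
$384N^4$. The product of the conjugates of a nonzero algebraic integer is at
least 1 in absolute value. If these determinants are nonzero, they are
consequently at least $(8N^2)^{1-f}$ and $(384N^4)^{1-f}$ in absolute value,
respectively. Multiply the chosen vectors by $(5N)^{f-1}$ and call the resulting
set $V$. All nonzero determinants of both sizes are now at least 1 in absolute
value, and $V$ lies in a square $B$ centered at the origin of area
\begin{equation*}
A = 16N^2(5N)^{2f-2} \ll_K n.
\end{equation*}

Write each $x\in V$ as $tp$ with $p\in\Gamma_j$, as in Lemma~\ref{shells.lem}.
Distinct vectors $x$ give nonproportional points $p$. Let $S_j$ be the set of
points obtained on $\Gamma_j$, and let $Z_j\subset S_j\times S_j$ consist of the
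pairs that come from vectors of equal norm. Since $t\le1$, and since two vectors
of equal norm have the same value of $t$, both determinant hypotheses of
Proposition~\ref{key.prop} hold. If $\#S_j\ge2$, then $\area(B_j)\ge2$, and the
proposition gives $\#Z_j\ll2^{-j}A\log A$. Otherwise $\#Z_j\le\#S_j$. Summing
over $j$, we find that
\begin{equation*}
\#\{ (x,y)\in V\times V\colon \|x\|=\|y\| \} \ll n+A\log A \ll_K n\log n.
\end{equation*}
By the Cauchy--Schwarz inequality, the norm takes $\gg_K n/\log n$ values on $V$,
and hence on $P-P$. This proves Theorem~\ref{field.thm}.\qed\medskip

Three questions are left open. Theorem~\ref{main.thm} is sharp, so the second
moment alone cannot raise the bound $n/\log n$ in Theorem~\ref{distance.thm} to
the order $n/\sqrt{\log n}$ of the Euclidean grid, and we do not know which is
correct for general norms. Theorem~\ref{higher.thm} uses a single plane section,
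and we have not proved a sharp mean square bound for dilates of arbitrary
strictly convex surfaces. Finally, our argument needs the lower bounds for
determinants in Proposition~\ref{key.prop}, and it does not decide whether every
set of $n$ points in the plane determines $n^{1-o(1)}$ distances in every
strictly convex norm.

\begin{thebibliography}{99}

\bibitem{bangert}
V.~Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps},
Calc. Var. Partial Differential Equations \textbf{2} (1994), 49--63.

\bibitem{BHW}
U.~Betke, M.~Henk, and J.~M. Wills, \emph{Successive-minima-type inequalities},
Discrete Comput. Geom. \textbf{9} (1993), 165--175.

\bibitem{BP}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CXY}
M.~Chen, Y.~Xi, and X.~Yang, \emph{Lattice points on strictly convex $C^4$
graphs}, arXiv:2612.42159.

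\bibitem{erdos}
P.~Erd\H os, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly
\textbf{53} (1946), 248--250.

\bibitem{garibaldi}
J.~Garibaldi, \emph{Erd\H os distance problem for convex metrics}, Ph.D. thesis,
University of California, Los Angeles, 2004.

\bibitem{GK}
L.~Guth and N.~H. Katz, \emph{On the Erd\H os distinct distances problem in the
plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem{HB}
D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces},
Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem{huang}
J.-J. Huang, \emph{The density of rational points near hypersurfaces}, Duke Math.
J. \textbf{169} (2020), 2045--2077.

\bibitem{IL}
A.~Iosevich and I.~\L aba, \emph{Distance sets of well-distributed planar point
sets}, Discrete Comput. Geom. \textbf{31} (2004), 243--250.

\bibitem{IR}
A.~Iosevich and M.~Rudnev, \emph{Non-isotropic distance measures for
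lattice-generated sets}, Publ. Mat. \textbf{49} (2005), 225--247.

\bibitem{ISS}
A.~Iosevich, E.~T. Sawyer, and A.~Seeger, \emph{Mean lattice point discrepancy
bounds, II: Convex domains in the plane}, J. Anal. Math. \textbf{101} (2007),
25--63.

\bibitem{jarnik}
V.~Jarn\'\i k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z.
\textbf{24} (1926), 500--518.

\bibitem{MS}
L.~MacArthur and A.~Sheffer, \emph{Distinct distances under well-behaved norms},
arXiv:2611.29686.

\bibitem{MPS}
E.~Makover, H.~Parlier, and C.~J. Sutton, \emph{Constructing metrics on a
$2$-torus with a partially prescribed stable norm}, arXiv:1010.1265.

\bibitem{martin}
G.~Martin, \emph{The limiting curve of Jarn\'\i k's polygons}, Trans. Amer. Math.
Soc. \textbf{355} (2003), 4865--4880.

\bibitem{minty}
G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math.
J. \textbf{29} (1962), 341--346.

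\bibitem{petrov}
F.~V. Petrov, \emph{On the number of rational points on a strictly convex curve},
Funct. Anal. Appl. \textbf{40} (2006), 24--33.

\bibitem{ramanujan}
S.~Ramanujan, \emph{Some formulae in the analytic theory of numbers}, Messenger
Math. \textbf{45} (1916), 81--84.

\bibitem{RS}
C.~A. Rogers and G.~C. Shephard, \emph{The difference body of a convex body},
Arch. Math. \textbf{8} (1957), 220--233.

\bibitem{SD}
H.~P.~F. Swinnerton-Dyer, \emph{The number of lattice points on a convex curve},
J. Number Theory \textbf{6} (1974), 128--135.

\bibitem{ungar}
P.~Ungar, \emph{$2N$ noncollinear points determine at least $2N$ directions}, J.
Combin. Theory Ser. A \textbf{33} (1982), 343--347.

\bibitem{valtr}
P.~Valtr, \emph{Strictly convex norms allowing many unit distances and related
touching questions}, manuscript, 2005.

\end{thebibliography}

\end{document}
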